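\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Schur-finiteness for quadric fibrations]{Schur-finiteness for quadric fibrations\\ via the complement of the quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada used noncommutative motives to relate the Schur-finiteness conjecture for a quadric fibration $Q\to B$ to the conjecture for $B$ and for certain double covers. We give a short proof of his theorem which uses only Gysin triangles and transfers in Voevodsky's category over the base field. The idea is to replace $Q$ by its complement in the ambient projective bundle, which is smooth over $B$. The proof computes the motive of $Q$, in every characteristic.
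\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Schur-finiteness conjecture}
Fix a perfect field $k$. Every smooth $k$-scheme $X$ has a motive $M(X)$ in Voevodsky's tensor triangulated category $\mathrm{DM}_{\mathrm{gm}}(k)_\bbQ$; see \cite{Voevodsky}. An object $N$ is {\em Schur-finite} \cite[\S1]{Deligne} if, for some $n\geq1$, some irreducible representation of $\mathfrak{S}_n$ has zero isotypic component in $N^{\otimes n}$. One expects:

\smallskip
{\bf Conjecture} $\mathrm{S}(X)$: $M(X)$ is Schur-finite.
\smallskip

This is known in dimension $\leq 1$ (see \cite{Guletskii,Mazza}) and is open in general.

\subsection*{Quadric fibrations}
The purpose of this note is to give a simple proof of the following theorem of Tabuada \cite[Thm.~1.1]{Tabuada}.

\begin{theorem}\label{thm:main}
Let $q\colon Q\to B$ be a flat quadric fibration of relative dimension $d-2$ between smooth $k$-schemes. Suppose that its fibers have corank at most $1$ and that the locus $D\subset B$ of singular fibers is smooth.
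\begin{itemize}
\item[(i)] Let $d$ be even, and let $\wt B\to B$ be the discriminant double cover. Then $\mathrm{S}(Q)$ holds if and only if $\mathrm{S}(B)$ and $\mathrm{S}(\wt B)$ hold.
\item[(ii)] Let $d$ be odd and $\mathrm{char}(k)\neq2$. If the conjecture holds for all affine opens $V\subset B$ and for all Galois double covers of the schemes $D\cap V$, then $\mathrm{S}(Q)$ holds.
\end{itemize}
\end{theorem}

We deduce it from a formula for $M(Q)$. Write $N\{i\}:=N(i)[2i]$, and write $M(\wt X)^-$ for the anti-invariant summand of the motive of a double cover $\wt X\to X$. When $d$ is odd, the singular fibers are cones over smooth even-dimensional quadrics, whose rulings form an \'etale double cover $\wt D\to D$.

\begin{theorem}\label{thm:formula}
For $q$ as in Theorem \ref{thm:main}, and $k$ of any characteristic, we have
$$
M(Q)\simeq\bigoplus_{i=0}^{d-2}M(B)\{i\}\ \oplus\
\begin{cases}
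M(\wt B)^-\{\frac{d-2}{2}\} & \text{if $d$ is even,}\\[2pt]
M(\wt D)^-\{\frac{d-1}{2}\} & \text{if $d$ is odd.}
\end{cases}
$$
\end{theorem}

In particular, item (ii) can be sharpened to an equivalence:

\begin{corollary}[Odd relative dimension]\label{cor:odd}
For $d$ odd and $k$ of any characteristic, $\mathrm{S}(Q)$ holds if and only if $M(B)$ and $M(\wt D)^-$ are Schur-finite.
\end{corollary}

Here is the idea. Stratifying $Q$ does not suffice for item (i), because it brings in $M(D)$, about which nothing is assumed. We work instead with the complement $W$ of $Q$ in its projective bundle. However the quadrics degenerate, $W\to B$ is smooth, so it is compatible with the Gysin triangles along $D$. Moreover, the complement of a quadric of rank $r$ behaves like $\mathbb{RP}^{r-1}$: for odd $r$ it is rationally a point. The only ranks which occur are $d$ and $d-1$, and one of them is odd. Hence only one of the two strata of $B$ contributes to the cone of $M(W)\to M(B)$.

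\begin{remark}[Related work]
The proof in \cite{Tabuada} combines Kuznetsov's semi-orthogonal decomposition \cite{Kuznetsov}, the derived categories of root stacks, theorems of Tabuada--Van den Bergh on Azumaya algebras and on orbifolds, and a comparison of Voevodsky's motives with noncommutative ones. None of this is needed below. We do not treat the other theorems of \cite{Tabuada}.

Formulas of the shape of Theorem \ref{thm:formula} go back to Beauville \cite{Beauville}. For $d$ odd and $B$ a complex projective surface, the formula is due to Nagel--Saito \cite{NS} (conics) and Bouali \cite[Cor.~3.9]{Bouali}. The closest general result is that of Cavicchi--D\'eglise--Nagel \cite[Thms.~A and B]{CDN}. They decompose the relative motive of smooth quadric bundles, and of sufficiently general singular ones in characteristic zero. They use the six functors, weight structures and motivic intermediate extensions, whereas we use no motives over a base.

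Several of our ingredients are borrowed. Lemma \ref{lem:LH} is a Leray--Hirsch statement, proved by the usual d\'evissage; compare Arasteh Rad--Habibi \cite{AH}. For projective $B$, the summands $M(B)\{i\}$ were split off by Vial \cite[Thm.~1.4]{Vial}. The difference of the two rulings and the projection from the vertex are classical devices; see \cite{Beauville,Bouali}. The contribution of this note is the use of $W$ to pass across the discriminant.
\end{remark}

\section{Preliminaries}

Schemes are separated and of finite type over $k$, and a {\em smooth scheme} is one that is smooth over $k$. Motives and Chow groups have rational coefficients. A morphism of schemes and the induced morphism of motives are denoted by the same letter.

\subsection*{Geometric mixed motives}
We use four standard facts. All schemes in them are smooth.

\smallskip\noindent
{\bf (M1)} (\cite[\S2]{Voevodsky}, \cite[Lect.~1]{MVW}.) The functor $M$ is a tensor triangulated functor on the homotopy category of bounded complexes of finite correspondences. It satisfies Mayer--Vietoris, and inverts Zariski locally trivial bundles of affine spaces. If $t\colon X'\to X$ is finite and flat of degree $n\geq 1$, its transpose $t^{\mathrm{tr}}$ is a finite correspondence, compatible with base change, and $t\circ t^{\mathrm{tr}}=n$. If $n=2$ and $\sigma$ is the involution of the cover, then $t^{\mathrm{tr}}\circ t=1+\sigma$. In that case $M(X')=M(X')^+\oplus M(X')^-$, and $t$ identifies $M(X')^+$ with $M(X)$.

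\smallskip\noindent
{\bf (M2)} (\cite[1.5]{GysinI}.) We have $\mathrm{Hom}(M(X),\bbQ\{i\})=\CH^i(X)$, naturally in $X$.

\smallskip\noindent
{\bf (M3)} (\cite[Prop.~3.5.4]{Voevodsky}, \cite[Prop.~1.12]{GysinI}.) Let $Z\subset X$ be closed of codimension $e$. The motive $M_Z(X)$ of the complex $[X\setminus Z\to X]$ is isomorphic to $M(Z)\{e\}$, naturally for cartesian morphisms of pairs of the same codimension. (If $e$ varies, argue component by component.) The resulting {\em Gysin triangle}
$$M(X\setminus Z)\too M(X)\stackrel{g}{\too}M(Z)\{e\}\too M(X\setminus Z)[1]$$
is compatible with products by a smooth scheme \cite[Lem.~4.12]{GysinII}, and $g$ induces the push-forward on Chow groups; see \cite[\S2.3]{Orientable}.

\smallskip\noindent
{\bf (M4)} (\cite[\S1]{Deligne}, \cite{Guletskii,Mazza}.) Schur-finiteness is preserved by finite sums, summands, shifts, Tate twists and cones.

\subsection*{Quadrics}
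We use three classical facts, valid in all characteristics.

\smallskip\noindent
{\bf (Q1)} (\cite[\S7]{EKM}.) Over an algebraically closed field, a nonzero quadratic form in $d$ variables is equivalent, for a unique $r\leq d$, to the {\em split form}
$$x_1x_2+\cdots+x_{r-1}x_r\ \ (r\text{ even}),\qquad x_1x_2+\cdots+x_{r-2}x_{r-1}+x_r^2\ \ (r\text{ odd}).$$
We call $r$ the {\em rank} and $d-r$ the {\em corank}. The quadric is smooth if and only if $r=d$.

\smallskip\noindent
{\bf (Q2)} (\cite[Cor.~66.4 and \S68]{EKM}.) Let $X_0$ be a projective space or a smooth split quadric. Then $X_0$ is cellular, so $M(X_0)$ is a sum of objects $\bbQ\{i\}$, and every homogeneous basis of $\CH^*(X_0)$ defines an isomorphism onto such a sum via (M2). For a quadric of odd dimension $d-2$, the powers $1,h,\dots,h^{d-2}$ of the hyperplane class form a basis. If $d-2=2m$, the $m$-planes on the quadric form two families, the {\em rulings}, which are exchanged by $x_1\leftrightarrow x_2$. The planes in one ruling all have the same class $l$, and those in the other have class $l'$. A basis is then $1,h,\dots,h^{d-2},l-l'$.

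\smallskip\noindent
{\bf (Q3)} (\cite[Prop.~2.8]{SGA7}.) For a quadric fibration over $T$ with smooth fibers of dimension $2m$, the scheme $F$ of $m$-planes in the fibers is smooth and projective over $T$. In its Stein factorization $F\to\wt T\to T$, the scheme $\wt T$ is the discriminant cover, that is, the spectrum of the center of the even Clifford algebra. It is \'etale of degree $2$ over $T$.

\smallskip
In Theorem \ref{thm:main}(i), the cover $\wt B$ is again the spectrum of this center. As the statement presupposes, it is a smooth scheme, finite and flat of degree $2$ over $B$, and branched exactly over $D$; see \cite[\S3.5]{Kuznetsov}.\footnote{We give $D$ its reduced structure, which can only weaken the hypothesis. The stated properties of $\wt B$ hold in characteristic $2$ as well. \'Etale locally the form is $\sum u_iv_i+\beta(x,y)$, with $\beta$ a nowhere zero binary form, and $\wt B$ is $\{\beta=0\}\subset\bbP^1_B$. A singular point of this scheme would be a singular point of $Q$.}

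\section{Motives of complements of quadrics}

Let $X\to S$ be a morphism of smooth schemes. By (M2), a finite list $c$ of classes $c_j\in\CH^{n_j}(X)$ is a morphism $c\colon M(X)\to N:=\bigoplus_j\bbQ\{n_j\}$. Given $T\to S$ such that $T$ and $X_T:=X\times_ST$ are smooth schemes, put
$$c_T\colon M(X_T)\too M(X\times T)=M(X)\otimes M(T)\xrightarrow{\ c\otimes\id\ }N\otimes M(T).$$
This morphism depends only on the pull-back of $c$ to $X_T$.

\begin{lemma}\label{lem:LH}
Let $X\to S$ be smooth. Suppose that for each $s\in S$ the fiber of $(X,c)$ over $\overline{k(s)}$ is isomorphic to the base change of a pair $(X_0,c_0)$ over $k$ for which $c_0\colon M(X_0)\to N$ is invertible. Then $c_S$ is invertible.
\end{lemma}

\begin{proof}
Call a smooth scheme $T$ with a morphism to $S$ {\em good} if $c_T$ is invertible.

(a) If $T'\to T$ is a finite flat surjection of smooth schemes and $T'$ is good, then so is $T$. Indeed, the transposes in (M1) exhibit $c_T$ as a retract of $c_{T'}$.

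(b) If $Z$ is a smooth closed subscheme of a smooth $T$, and $Z$ and $T\setminus Z$ are good, then so is $T$. Indeed, (M3) applied to $(X_T,X_Z)\to(X\times T,X\times Z)$ shows that $(c_{T\setminus Z},c_T,c_Z\{e\})$ is a morphism of distinguished triangles.

Let $V\subset S$ be a maximal good open subscheme, possibly empty. Suppose that $V\neq S$, and let $s$ be a generic point of the reduced scheme $S\setminus V$. The isomorphism in the hypothesis, and the rational equivalences matching $c$ with $c_0$, are defined over a finite extension of $k(s)$. They therefore spread out to an integral scheme $T$ which is finite and flat over an irreducible open neighborhood $Z$ of $s$ in $S\setminus V$. As $k$ is perfect, we may shrink $Z$ so that $Z$ and $T$ are smooth. Now $X_T\simeq X_0\times T$ and $c_T=c_0\otimes\id$, so $T$ is good. By (a), $Z$ is good. By (b), so is the open subscheme $V\cup Z$, a contradiction.
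\end{proof}

Now let $B$ be smooth, $E$ a vector bundle of rank $d\geq2$ on $B$, and $\rho$ a quadratic form on $E$, with values in a line bundle, which is nonzero on every fiber. Let $p\colon P\to B$ be the bundle of lines in $E$, let $h:=c_1(\mathcal{O}_P(1))$, and let $Q\subset P$ be the flat quadric fibration defined by $\rho$. Put $W:=P\setminus Q$; this is smooth over $B$. For a smooth scheme $T$ with a morphism to $B$, let $R(T)$ be the motive of the complex $[W_T\to T]$, so that
$$R(T)=\mathrm{cone}\big(M(W_T)\to M(T)\big).$$

\begin{lemma}\label{lem:split}
Suppose that $Q$ is a smooth scheme. Then the morphism
$$\phi:=(1,h,\dots,h^{d-2})_B\colon M(Q)\too A:=\bigoplus_{i=0}^{d-2}M(B)\{i\}$$
is a split epimorphism, and $\ker(\phi)\{1\}\simeq R(B)$.
\end{lemma}

\begin{proof}
Consider the Gysin triangle $M(W)\to M(P)\stackrel{g}{\to}M(Q)\{1\}$. Applying (M3) to the graph $(P,Q)\to(P\times B,Q\times B)$, we see that
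$$(p,\ \phi\{1\}\circ g)\colon M(P)\too M(B)\oplus A\{1\}$$
is the morphism $c_B$ for $c=(1,[Q],[Q]h,\dots,[Q]h^{d-2})$. On each fiber of $p$ these classes restrict to the basis $1,2h,\dots,2h^{d-1}$. So $c_B$ is invertible, by (Q2) and Lemma \ref{lem:LH}.

Let $u\colon A\{1\}\to M(P)$ be the inclusion of the second summand. Then $gu$ is a section of $\phi\{1\}$, whence $\mathrm{cone}(gu)\simeq\ker(\phi)\{1\}$. On the other hand, $p$ identifies $\mathrm{cone}(u)$ with $M(B)$. The octahedral axiom for $g\circ u$ thus gives a distinguished triangle $M(W)\to M(B)\to\mathrm{cone}(gu)$, whose first arrow is induced by $p$. Hence $\mathrm{cone}(gu)\simeq R(B)$.
\end{proof}

Suppose that $\rho$ has constant even rank $r$ at the geometric points of a smooth scheme $T\to B$. By (Q1), its polar bilinear form also has constant rank $r$. As $T$ is reduced, the kernel of the polar form is a subbundle $K\subset E_T$, and $\rho$ vanishes on $K$. So $\rho$ descends to a form on $E_T/K$ whose quadrics are smooth. We write $\wt T\to T$ for the associated \'etale double cover (Q3).

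\begin{proposition}\label{prop:rank}
Suppose that $\rho$ has constant rank $r$ on a smooth scheme $T\to B$.
\begin{itemize}
\item[(i)] If $r$ is odd, then $R(T)=0$.
\item[(ii)] If $r$ is even, then $R(T)\simeq M(\wt T)^-\{r/2\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $W_0\subset\bbP^{d-1}_k$ be the complement of the split quadric of rank $r$. By (Q1) and Lemma \ref{lem:LH}, applied to $W_T\to T$ and the single class $1$, it suffices to show that $M(W_0)\to\bbQ$ is invertible. Projection to the first $r$ coordinates makes $W_0$ a vector bundle over the corresponding open subscheme of $\bbP^{r-1}$. If $r=1$, the latter is a point. If $r\geq3$, it is the complement of a smooth split quadric of odd dimension. For that quadric $\phi$ is invertible by (Q2), and we conclude by Lemma \ref{lem:split} over $\mathrm{Spec}(k)$.

(ii) Projection from $K$ makes $W_T$ a Zariski locally trivial bundle of affine spaces over the complement of the quadric in $\bbP(E_T/K)$. By (M1), we may therefore assume that $T=B$ and $r=d=2m+2$. Then $Q\to B$ is smooth, and by Lemma \ref{lem:split} we must show that $\ker(\phi)\simeq M(\wt B)^-\{m\}$.

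Put $\wt Q:=Q\times_B\wt B$, and write $\sigma$ for the involutions of $\wt B$ and $\wt Q$. By (Q3), $F\to\wt B$ is smooth and projective, say of relative dimension $n$, and each geometric fiber is one ruling. Let $\xi\in\CH^1(F)$ be the Pl\"ucker class, $\Lambda\subset F\times_{\wt B}\wt Q$ the universal $m$-plane, and $\mathrm{pr}$ the projection to $\wt Q$. Define
$$\delta:=\mathrm{pr}_*([\Lambda]\cdot\xi^n),\qquad\gamma:=\delta-\sigma^*\delta\in\CH^m(\wt Q).$$
Since $\mathrm{pr}$ is smooth and proper and $\Lambda$ is smooth over $\wt B$, the formation of $\delta$ commutes with restriction to a geometric fiber of $\wt Q\to\wt B$. There $\delta$ becomes $al$, where $l$ is the class of a plane of the given ruling and $a>0$ is the Pl\"ucker degree of either ruling. So $\gamma$ becomes $a(l-l')$. By (Q2) and Lemma \ref{lem:LH}, we obtain an isomorphism
$$(1,h,\dots,h^{d-2},\gamma)_{\wt B}\colon M(\wt Q)\stackrel{\sim}{\too}\bigoplus_{i=0}^{d-2}M(\wt B)\{i\}\ \oplus\ M(\wt B)\{m\}.$$
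As $\sigma^*h=h$ and $\sigma^*\gamma=-\gamma$, it carries $\sigma$ to $(\sigma,\dots,\sigma,-\sigma)$. Taking invariants, we get from (M1) an isomorphism $M(Q)\simeq A\oplus M(\wt B)^-\{m\}$ whose first component is $\phi$.
\end{proof}

\section{Proof of Theorem \ref{thm:formula}}

By Lemma \ref{lem:split} we have $M(Q)\simeq A\oplus R(B)\{-1\}$, so it remains to compute $R(B)$. Put $U:=B\setminus D$. The cone of $R(U)\to R(B)$ is the motive of the total complex of the square formed by $W_U$, $W$, $U$ and $B$. It is therefore also the cone of $M_{W_D}(W)\to M_D(B)$. Since $W\to B$ is smooth, (M3) identifies this morphism with $M(W_D)\{e\}\to M(D)\{e\}$, where $e$ is the codimension of $D$. This gives a distinguished triangle
\begin{equation}\label{eq:triangle}
R(U)\too R(B)\too R(D)\{e\}\too R(U)[1].
\end{equation}
The rank of $\rho$ is $d$ on $U$ and $d-1$ on $D$.

\subsection*{Even case}
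By Proposition \ref{prop:rank} and \eqref{eq:triangle}, we have $R(D)=0$ and
$$R(B)\simeq R(U)\simeq M(\wt U)^-\{d/2\}.$$
It remains to see that $M(\wt U)^-\simeq M(\wt B)^-$. The involution $\sigma$ fixes every geometric point of $\wt B$ above $D$, so it is the identity on the reduced scheme $\wt B\setminus\wt U$. Stratify this scheme by smooth subschemes $Z$, and add them to $\wt U$ one at a time, each being closed in the open subscheme obtained. (If $\mathrm{char}(k)\neq2$, the single stratum $Z\simeq D$ will do.) By the naturality in (M3), $\sigma$ acts on each of the resulting Gysin triangles, and acts as the identity on the twist of $M(Z)$. So the anti-invariant part does not change at any step.

\subsection*{Odd case}
Here $e=1$. Indeed, $D$ is locally the zero set of the half-discriminant. It contains no component of $B$, since over such a component $Q$ would be singular along $\bbP(K)$. By Proposition \ref{prop:rank} and \eqref{eq:triangle}, we have $R(U)=0$ and
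$$R(B)\simeq R(D)\{1\}\simeq M(\wt D)^-\{(d+1)/2\}.$$
This proves Theorem \ref{thm:formula}. Corollary \ref{cor:odd} follows from it by (M4). \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection*{Item (i)}
By Theorem \ref{thm:formula} and (M4), $\mathrm{S}(Q)$ holds if and only if $M(B)$ and $M(\wt B)^-$ are Schur-finite. Since $M(\wt B)\simeq M(B)\oplus M(\wt B)^-$, this is equivalent to $\mathrm{S}(B)$ together with $\mathrm{S}(\wt B)$.

\subsection*{Item (ii)}
Cover $B$ by finitely many affine opens. Every intersection $V$ of members of the cover is affine, and $\wt D$ restricts to a Galois double cover of $D\cap V$.\footnote{The hypothesis is needed only for connected covers. Choose the opens so that each meets at most one component of $D$. A disconnected cover is then two copies of $D\cap V$, and $\mathrm{S}(D\cap V)$ follows from the Gysin triangle, because $V$ and $V\setminus D$ are affine.} The hypothesis, Mayer--Vietoris and (M4) thus give $\mathrm{S}(B)$ and $\mathrm{S}(\wt D)$, by induction on the number of opens. Since $M(\wt D)^-$ is a summand of $M(\wt D)$, Corollary \ref{cor:odd} gives $\mathrm{S}(Q)$. \qed

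\end{document}
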